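\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}_z}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kzC}{\textsc{$(k,z)$-Clustering}}

\title{Short Proofs of the Coreset Bounds for Euclidean \kzC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Wu (STOC'24) showed that an $\eps$-coreset for Euclidean \kzC\ may need far more than $k\eps^{-2}$ points. We give short, self-contained proofs of their lower bound and of the accompanying upper bound.

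(1) A one-page argument yields both of their lower bounds, $\Omega(k\eps^{-z-2})$ and $\Omega(k^{\frac{2z+3}{z+2}}\eps^{-1})$, in the respective ranges of $\eps$. It treats all real $z\ge1$ together, loses no logarithm, and meets their bounds on the dimension. The instance is the product of a path, a simplex and a spherical code, and its analysis rests on one distance identity.

(2) Plain sensitivity sampling gives coresets of size $2^{O(z)}k^{\frac{2z+2}{z+2}}\eps^{-2}\log(2k/\eps)\log^2(2/\eps)$. The analysis needs no rings, groups, terminal embeddings or preliminary size reduction.
\end{abstract}

\section{Introduction}

This paper concerns the number of points needed to summarize a Euclidean clustering instance. Throughout, $z\ge1$ is a real constant and $0<\eps<1$.

\paragraph{\kzC.}
A \emph{center set} is a nonempty set $C\subset\R^d$ of at most $k$ points. (Requiring exactly $k$ changes nothing, since one can pad with remote centers.) For a finite set $P\subset\R^d$, one seeks a center set minimizing
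\[
\cost(P,C):=\sum_{p\in P}\dist^z(p,C),\qquad \dist(p,C):=\min_{c\in C}\|p-c\|.
\]
The cases $z=1$ and $z=2$ are \textsc{$k$-Median} and \textsc{$k$-Means}.

\paragraph{Coresets.}
A coreset can stand in for $P$ whenever this objective is evaluated.

\begin{definition}[\textbf{Coreset \cite{LS10,FL11}}]
A subset $S\subseteq P$ with weights $w:S\to\R_{\ge0}$ is an \emph{$\eps$-coreset} of $P$ if every center set $C$ satisfies
\[
\cost(S,C):=\sum_{p\in S}w(p)\,\dist^z(p,C)\in(1\pm\eps)\,\cost(P,C).
\]
\end{definition}

Cohen-Addad, Larsen, Saulpic and Schwiegelshohn \cite{CLSS22} placed the worst-case coreset size between $\Omega(k\eps^{-2})$ and $\tilde O(k\eps^{-z-2})$. The main theorem of Huang, Li and Wu \cite{HLW24} shows that the larger bound is the truth when $\eps\ge\Omega(k^{-1/(z+2)})$, and gives a second lower bound for smaller $\eps$. They also proved the upper bound $\tilde O(k^{\frac{2z+2}{z+2}}\eps^{-2})$. Three recent papers \cite{HHLX26,HLW26,PSS26} match this upper bound for small $\eps$, up to logarithms, by more elaborate arguments; see Table~\ref{tab}. We ask about the proofs rather than the bounds.

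\begin{problem}
How much machinery do the results of \cite{HLW24} require?
\end{problem}

\begin{table}[t]
\centering\small
\begin{tabular}{|c|p{5.6cm}|p{7cm}|}
\hline
Proof & Lower bound & Tools\\\hline
\cite{HLW24} & Theorem~\ref{thm:lb} & set design, estimates of the coreset weights, a separate argument for each part\\\hline
\cite{HHLX26} & tight up to logarithms & four-wise independent signs, projection levels calibrated to $z$\\\hline
\cite{HLW26} & tight up to logarithms; $\Omega(k\eps^{-z-2})$ when $k>\eps^{-z-2}$ & Boolean Fourier analysis, counting of sign patterns\\\hline
\cite{PSS26} & tight up to logarithms, even if $S\not\subseteq P$ & localization, Fourier analysis\\\hline
This paper & Theorem~\ref{thm:lb} & spherical code, one distance identity\\\hline
\end{tabular}
\caption{Proofs of coreset lower bounds beyond $k\eps^{-2}$ in Euclidean space.}
\label{tab}
\end{table}

\subsection{Our Contributions}

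\noindent\textbf{Lower bounds:} Our main contribution is a short proof of the following theorem.

\begin{theorem}[\textbf{Coreset lower bound \cite{HLW24}}]\label{thm:lb}
Fix $z\ge1$ and $c\in(0,1]$; implied constants depend only on these. Let $k\ge1$.
\begin{enumerate}
\item If $\eps\ge c\,k^{-\frac1{z+2}}$, there is a set $P\subset\R^d$ with $d=O(k\eps^z)$ whose $\eps$-coresets all have size $\Omega(k\eps^{-z-2})$.
\item If $c\,k^{-\frac{z+1}{z+2}}\le\eps\le c^{-1}k^{-\frac1{z+2}}$, there is a set $P\subset\R^d$ with $d=O(k^{\frac2{z+2}})$ whose $\eps$-coresets all have size $\Omega(k^{\frac{2z+3}{z+2}}\eps^{-1})$.
\end{enumerate}
\end{theorem}

\noindent
The statement in \cite{HLW24} omits the upper limit on $\eps$ in the second part. Their construction is for this range, however, and some limit is necessary: at constant $\eps$ the bound would contradict the $\tilde O(k\eps^{-z-2})$ upper bound of \cite{CLSS22}.

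Both parts follow from one inequality with absolute constants.

\begin{theorem}[\textbf{Unified lower bound}]\label{thm:unified}
Let $z\ge1$, and let $k,t$ be positive integers with $4t^{z+2}\le k$ and $100\,t\eps\le1$. There is a set $P\subset\R^d$ with $d=2t^2+O(\log(k/\eps))$ whose $\eps$-coresets all have at least $k\,t^{z+1}/(600\,\eps)$ points.
\end{theorem}

\noindent\textbf{Upper bounds:} Independently of the above, Section~\ref{sec:upper} reproves the upper bound of \cite{HLW24}, with fewer logarithmic factors. As in that paper, computing a distance counts as one step.

\begin{theorem}[\textbf{Coreset upper bound}]\label{thm:ub}
Given $n$ points in $\R^d$ and an $O(1)$-approximate center set, a randomized $O(nk)$-time algorithm returns, with probability at least $0.9$, an $\eps$-coreset of size
\[
2^{O(z)}\,k^{\frac{2z+2}{z+2}}\,\eps^{-2}\log(2k/\eps)\log^2(2/\eps).
\]
\end{theorem}

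\subsection{Technical Overview}

\subsubsection{Lower bounds}

\paragraph{Prior lower bound instances.}
The geometric idea belongs to \cite{HLW24}. Put clusters of radius $1$ at the vertices, or \emph{anchors}, of a simplex with about $t^2$ vertices and side about $t$. If the clusters use the same offset vectors, a single center can act on one offset in many clusters at once. Then take about $t^z$ distant copies.

We also borrow from the later proofs. Hu, Huang, Li and Xu \cite{HHLX26} put anchors and offsets in orthogonal subspaces and subtract the errors of two queries. The closest argument to ours is that of P.~Huang, Y.~Li and Wu \cite{HLW26}. They serve some clusters from an auxiliary equidistant center, and then add centers that lower the cost of selected cells only; each cell is a point cloud that is hard to approximate. Our added centers are a $0/1$ variant of those in the warm-up of Prabhu, Schwiegelshohn and Shyam \cite[Section~3]{PSS26} for \emph{capacitated} \textsc{$k$-Means}. These later instances spend a coordinate on each offset, so they do not give the dimensions in Theorem~\ref{thm:lb}.

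\paragraph{Our lower bound instance.}
Instead of sending the copies far apart, we stack them as evenly spaced layers. Our first query consists of all anchors outside one layer. Every point of that layer then falls back on an adjacent layer, at a distance $R$ that we control through the spacing, so no auxiliary center is needed. The second query adds centers whose open balls of radius $R$ meet that layer only in points \emph{omitted} by the coreset. The coreset gives the same answer to both queries, whatever its weights, but the true cost drops. Thus there are no weights to estimate, no error signs to align, and no hard cells to construct.

\subsubsection{Upper bounds}

As in \cite{CLSSS22,HLW24,BCPSS24}, we use chaining and distinguish points by how far the query is from their cluster. We need just one threshold, $t=k^{1/(z+2)}$. With $m$ samples, the points below it are handled together and contribute error about $\sqrt{kt^z/m}$. The others are handled one cluster at a time and contribute about $k/(t\sqrt m)$. One elementary lemma supplies the coverings for both cases, replacing the ordinary and additive terminal embeddings of \cite{HLW24}.

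\subsection{Other Related Work}

\paragraph{Sensitivity sampling.}
The method comes from \cite{LS10,FL11}. For $z=1,2$, the size in Theorem~\ref{thm:ub} was obtained up to logarithms in \cite{CLSSS22}. Bansal et al.\ \cite{BCPSS24} showed that sensitivity sampling attains it for \textsc{$k$-Means}.

\paragraph{Covering numbers.}
Lemma~\ref{lem:classes} combines two known devices. One is to describe a center relative to its nearest data point, as in terminal embeddings \cite{MMMR18,NN19}. The other is to cover linear functions by a perceptron-type mistake bound \cite{Zhang02}.

\section{Coreset Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:unified}}

\paragraph{Construction of $P$.}
Put
\[
K=\lfloor k/2\rfloor,\qquad N=\Bigl\lfloor\frac{K}{50\,t\eps}\Bigr\rfloor\ge2K,\qquad h=\sqrt{6t^2-4t},\qquad R=\sqrt{h^2+1}.
\]
Note that $h>1$ and $2t^2<R^2\le6t^2$.

Let $V\subset\R^{d'}$, $d'=\lceil16\ln N\rceil$, consist of $N$ unit vectors with pairwise inner products at most $1/2$. Random vectors in $\{\pm1/\sqrt{d'}\}^{d'}$ will do, since by Hoeffding's inequality a given pair fails with probability at most $e^{-d'/8}\le N^{-2}$. The instance $P$ consists of the points
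\[
(\ell h,\ te_j,\ v)\in\R\times\R^{2t^2}\times\R^{d'},\qquad \ell\in\{0,1,\dots,\lfloor t^z\rfloor\},\quad j\in[2t^2],\quad v\in V.
\]
The \emph{anchors} are the locations $(\ell h,te_j,0)$. Fixing $\ell$ gives a \emph{layer}, and fixing both $\ell$ and $v$ gives a \emph{row} of $2t^2$ points.

\paragraph{Coreset lower bound of $P$.}
Let $S$ be an $\eps$-coreset. Call a row \emph{sparse} if $S$ omits at least $t^2$ of its points.

\begin{claim}[\textbf{Few sparse rows}]
Every layer has fewer than $K$ sparse rows.
\end{claim}

\begin{proof}
Suppose that layer $\ell$ has $K$ sparse rows. For each such row $(\ell,v)$, choose a set $J_v$ of exactly $t^2$ indices $j$ of omitted points, with indicator vector $\mathbf 1_{J_v}$. Let $C$ be the set of all anchors outside layer $\ell$, and let $C'$ be $C$ together with the $K$ centers
\[
c_v=(\ell h,\ \mathbf 1_{J_v},\ 2tv).
\]
Both are center sets, as $|C'|\le2t^{z+2}+K\le k$.

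A point outside layer $\ell$ is at distance exactly $1$ from both $C$ and $C'$. A point $p=(\ell h,te_j,u)$ of layer $\ell$ is at distance exactly $R$ from $C$, attained at the $j$-th anchor of an adjacent layer. Moreover,
\[
\|p-c_v\|^2=\|te_j-\mathbf 1_{J_v}\|^2+\|u-2tv\|^2=R^2+2t\bigl(2-\mathbf 1_{J_v}(j)-2\ip uv\bigr).
\]
The last bracket is $-1$ if $u=v$ and $j\in J_v$, and is nonnegative otherwise. So passing from $C$ to $C'$ affects only the $Kt^2$ chosen points, and lowers the cost of each by
\[
R^z\Bigl(1-\bigl(1-2t/R^2\bigr)^{z/2}\Bigr)\ \ge\ R^z\Bigl(1-\sqrt{1-2t/R^2}\Bigr)\ \ge\ R^z\cdot\frac{t}{R^2}\ \ge\ \frac{R^z}{6t}.
\]
None of these points is in $S$, so $\cost(S,C)=\cost(S,C')$. The coreset property now gives
\[
Kt^2\cdot\frac{R^z}{6t}\ \le\ \cost(P,C)-\cost(P,C')\ \le\ 2\eps\,\cost(P,C)\ =\ 2\eps\cdot2t^2N\bigl(R^z+\lfloor t^z\rfloor\bigr)\ \le\ 8\eps t^2NR^z .
\]
Hence $K\le48\,t\eps N$, contrary to the choice of $N$.
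\end{proof}

There are more than $t^z$ layers. Each has at least $N-K\ge N/2$ rows in which $S$ keeps more than $t^2$ points. Since $N\ge K/(100\,t\eps)$ and $K\ge k/3$,
\[
|S|\ \ge\ t^{z+2}N/2\ \ge\ k\,t^{z+1}/(600\,\eps).
\]
The dimension is $1+2t^2+d'=2t^2+O(\log(k/\eps))$. \qed

\subsection{Proof of Theorem~\ref{thm:lb}}

Suppose first that $k\ge4$ and $\eps\le1/100$. Apply Theorem~\ref{thm:unified} with
\[
t=\Bigl\lfloor\min\bigl\{(100\eps)^{-1},\ (k/4)^{\frac1{z+2}}\bigr\}\Bigr\rfloor\ge1 .
\]
Then $t=\Theta(\eps^{-1})$ in the first part and $t=\Theta(k^{\frac1{z+2}})$ in the second, which gives the two size bounds. In both parts $d=O(t^2+\log k)=O(k^{\frac2{z+2}})$. In the first part this is $O(k\eps^z)$, because $k\eps^z\ge c^zk^{\frac2{z+2}}$.

If $k\le3$ or $\eps>1/100$, both claimed bounds are $O(k)$, and we take $k+1$ points on a line. Any proper subset $S$ lies in a center set $C$, for which $\cost(S,C)=0<\cost(P,C)$. So a coreset must keep all $k+1$ points. \qed

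\section{Coreset Upper Bounds}\label{sec:upper}

We now prove Theorem~\ref{thm:ub}. The symbol $\lesssim$ hides factors $2^{O(z)}$, and $\log$ is to base $2$. We use two textbook facts about a uniformly random $\sigma\in\{\pm1\}^m$ (see, e.g., \cite{BLM13}).
\begin{itemize}
\item \emph{Maximal inequality.} For finite $X\subset\R^m$, we have $\E\max_{x\in X}|\ip\sigma x|\le\sqrt{2\ln(2|X|)}\,\max_{x\in X}\|x\|_2$.
\item \emph{Symmetrization.} For i.i.d.\ points $p_1,\dots,p_m$ of a finite set, independent of $\sigma$, and any family of real functions $f$, we have $\E\sup_f|\sum_s(f(p_s)-\E f(p_s))|\le2\,\E\sup_f|\sum_s\sigma_sf(p_s)|$.
\end{itemize}

\subsection{The Algorithm}

Let $A=\{a_1,\dots,a_k\}$ be the given solution, with clusters $P_i$ of sizes $n_i$; empty clusters are ignored. If $\cost(P,A)=0$, then $|P|\le k$ and we return $P$. Otherwise scale so that $\cost(P,A)=1$. For $p\in P_i$ define $\rho(p)>0$ by
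\[
\rho(p)^z=\|p-a_i\|^z+\frac1{kn_i},\qquad\text{so that}\qquad Z:=\sum_{p\in P}\rho(p)^z\le2.
\]
Put
\[
t=k^{\frac1{z+2}},\qquad m=\bigl\lceil4kt^z\eps^{-2}\log(2k/\eps)\log^2(2/\eps)\bigr\rceil .
\]
If $m\ge n$, return $P$. Otherwise draw $p_1,\dots,p_m$ independently with probabilities $\rho(p)^z/Z$. Write $\rho_s=\rho(p_s)$, and give $p_s$ the weight $w_s=Z/(m\rho_s^z)$, adding the weights of repeated points. This takes $O(nk)$ time, and the resulting set $S$ satisfies $\E\,\cost(S,C)=\cost(P,C)$. We will show that
\begin{equation}\label{eq:goal}
\E\sup_C\Bigl|\frac{\cost(S,C)}{\cost(P,C)}-1\Bigr|\lesssim\eps .
\end{equation}
The theorem then follows from Markov's inequality, after dividing $\eps$ by a factor $2^{O(z)}$.

\paragraph{Basic estimates.}
For $p_s\in P_i$ we have
\begin{equation}\label{eq:weights}
w_s\rho_s^z\le2/m,\qquad w_s/n_i\le2k/m .
\end{equation}
Let $W_i=\sum_{s:\,p_s\in P_i}w_s/n_i$ and $W=1+\max_iW_i$. For $\lambda=m/(2k)\ge\ln k$, the variable $\lambda W_i$ has mean $\lambda$ and is a sum of independent variables in $[0,1]$. Hence $\E e^{\lambda W_i}\le e^{2\lambda}$, and Jensen's inequality gives $\E W\le1+\lambda^{-1}\ln(ke^{2\lambda})\le4$.

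For a center set $C$, write $D_i=\dist(a_i,C)$ and $\Phi=\cost(P,C)$. Since $A$ is $O(1)$-approximate, $\Phi=\Omega(1)$. The triangle inequality and \eqref{eq:weights} give
\begin{equation}\label{eq:sums}
\sum_in_iD_i^z\le2^z(\Phi+1)\lesssim\Phi,\qquad\text{and hence}\qquad\sum_i\sum_{s:\,p_s\in P_i}w_s(D_i+\rho_s)^z\lesssim W\Phi .
\end{equation}

\subsection{Covering and Chaining}

\begin{lemma}[\textbf{Classes of center sets}]\label{lem:classes}
Let $Q\subset\R^d$ with $1\le|Q|\le m$, let $r:Q\to\R_{>0}$, and let $\delta\in[1/m,1]$. The center sets can be divided into $m^{O(k/\delta^2)}$ classes with the following property. If $C,C'$ are in one class, and $p\in Q$ is at distance less than $m\,r(p)$ from both, then
\[
|\dist(p,C)-\dist(p,C')|\le4\delta\min\{\dist(p,C),\diam Q\}+\delta\,r(p).
\]
\end{lemma}

\begin{proof}
Write a center as $c=q+\alpha u$, where $q$ is a nearest point of $Q$, $\alpha\ge0$ and $\|u\|=1$. Let $y_p=(p-q)/\|p-q\|$ for $p\in Q\setminus\{q\}$. Start from $\tilde u=0$. While some $p$ has $|\ip{y_p}{u-\tilde u}|>\delta$, add $\pm\delta y_p$ to $\tilde u$, using the sign of that inner product. Each step lowers $\|u-\tilde u\|^2$ by more than $\delta^2$. So there are at most $\delta^{-2}$ steps, and at most $(2m+1)^{1/\delta^2}$ outcomes for each $q$.

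Label $c$ by $q$, by the final $\tilde u$, and by the number of grid values $j\delta r(p)$, with $p\in Q$ and $j\in[m^2]$, that are at most $\alpha$. There are $m^{O(1/\delta^2)}$ labels. The class of $C$ is the set of labels of its centers.

It suffices to treat the case $\dist(p,C)\le\dist(p,C')$. Let $c=q+\alpha u\in C$ be nearest to $p$, and let $c'=q+\alpha'u'\in C'$ have the same label. By the choice of $q$, we have $\alpha\le\|p-c\|<m\,r(p)$, so the grid forces $|\alpha-\alpha'|\le\delta r(p)$. Since $u$ and $u'$ lead to the same $\tilde u$,
\[
\|p-q-\alpha u'\|^2=\|p-c\|^2+2\alpha\ip{p-q}{u-u'}\le\|p-c\|^2+4\delta\|p-c\|\,\|p-q\| .
\]
Therefore $\|p-c'\|\le\|p-c\|+2\delta\|p-q\|+\delta r(p)$. Finally, $\|p-q\|\le\min\{2\|p-c\|,\diam Q\}$.
\end{proof}

We measure vectors in $\R^m$ by the norm
\[
\|x\|_*=\max\bigl\{\|x\|_1,\ \sqrt{m/t^z}\,\|x\|_2\bigr\},
\]
which we always estimate using $\|x\|_2^2\le\|x\|_1\|x\|_\infty$. The next lemma is Dudley's chaining argument.

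\begin{lemma}[\textbf{Chaining}]\label{lem:chain}
Let $X\subset\R^m$ satisfy $\|x\|_*\le B$ for all $x\in X$. Suppose that for each $\delta\in[\eps/2,1]$, the set $X$ is a union of $m^{O(k/\delta^2)}$ sets of $\|\cdot\|_*$-diameter at most $\delta B$. Then $\E\sup_{x\in X}|\ip\sigma x|=O(\eps B)$.
\end{lemma}

\begin{proof}
For $0\le g\le G:=\lceil\log(1/\eps)\rceil$, pick a representative in each set at scale $\delta=2^{-g}$. Let $\pi_gx$ represent a set containing $x$, and put $\pi_{-1}x=0$. The increment $\pi_gx-\pi_{g-1}x$ takes $m^{O(k4^g)}$ values, each of Euclidean norm at most $3\cdot2^{-g}B\sqrt{t^z/m}$. By the maximal inequality, each of the $G+1$ levels contributes $O(B\sqrt{kt^z\log m/m})=O(\eps B/\log(2/\eps))$. The remainder contributes at most $\|x-\pi_Gx\|_1\le\eps B$.
\end{proof}

\subsection{Proof of Inequality~\eqref{eq:goal}}

Fix the sample. By symmetrization and $\E W\le4$, it is enough to prove
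\begin{equation}\label{eq:rad}
\E_\sigma\sup_C\Bigl|\sum_s\sigma_sw_s\,\dist^z(p_s,C)/\Phi\Bigr|\lesssim\eps W .
\end{equation}

Given $C$, call the indices in $F_i=\{s:p_s\in P_i,\ t\rho_s<D_i\}$ \emph{far}, and call the indices in no $F_i$ \emph{near}. A nonempty $F_i$ is determined by any of its indices with largest $\rho_s$. So at most $m$ nonempty sets $F_i$ occur as $C$ and $i$ vary. Define vectors $x^C,b^{C,i},y^{C,i}\in\R^m$, with all other entries zero, by
\begin{align*}
x^C_s&=w_s\,\dist^z(p_s,C)/\Phi&&\text{for near }s,\\
b^{C,i}_s&=w_s/n_i,\qquad y^{C,i}_s=b^{C,i}_s\bigl(\dist^z(p_s,C)/D_i^z-1\bigr)&&\text{for }s\in F_i .
\end{align*}
The sum in \eqref{eq:rad} equals
\[
\ip\sigma{x^C}+\sum_i\frac{n_iD_i^z}{\Phi}\ip\sigma{b^{C,i}+y^{C,i}} .
\]
By \eqref{eq:sums}, the coefficients $n_iD_i^z/\Phi$ have sum $\lesssim1$. It therefore suffices to show $\E_\sigma\sup|\ip\sigma\cdot|\lesssim\eps W$ for each of the three families, with the supremum over all $C$ and $i$. Below, $\delta\in[\eps/2,1]$, and primes refer to a second center set $C'$.

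\paragraph{The vectors $b^{C,i}$.}
At most $m$ different nonzero vectors occur. Each has $\|b\|_1\le W$ and $\|b\|_\infty\le2k/m$, so the maximal inequality gives the bound $O(\sqrt{Wk\log m/m})\lesssim\eps W$. Since $k/t^z=t^2$, we also have
\begin{equation}\label{eq:b}
\|b^{C,i}\|_*\le2tW .
\end{equation}

\paragraph{The vectors $x^C$.}
Let $\bar x_s=w_s(D_i+\rho_s)^z/\Phi$ for near $s$ with $p_s\in P_i$, and $\bar x_s=0$ for far $s$. Then $0\le x^C_s\le\bar x_s$. We have $\|\bar x\|_1\lesssim W$ by \eqref{eq:sums} and $\|\bar x\|_\infty\lesssim t^z/m$ by \eqref{eq:weights}. Thus $\|x^C\|_*\le\|\bar x\|_*\lesssim W$.

Group the center sets by their set of near indices, by $\lfloor m/\Phi\rfloor$, and by their class in Lemma~\ref{lem:classes} for $Q=\{p_1,\dots,p_m\}$ and $r=\rho$. This gives $m^{O(k/\delta^2)}$ groups. Let $C,C'$ be in one group, and let $s$ be near with $p_s\in P_i$. Both center sets are within $(t+1)\rho_s<m\rho_s$ of $p_s$, so by the lemma the two distances differ by at most $5\delta(D_i+\rho_s)$. Hence
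\[
|x^C_s-x^{C'}_s|\ \lesssim\ \delta\bar x_s+w_s\,\dist^z(p_s,C')\Bigl|\frac1\Phi-\frac1{\Phi'}\Bigr|\ \lesssim\ \delta\bar x_s+\frac{t^z}{m^2}\ \le\ \delta\bar x_s+\frac\delta m .
\]
So $\|x^C-x^{C'}\|_*\lesssim\delta W$, and Lemma~\ref{lem:chain} applies with $B\lesssim W$.

\paragraph{The vectors $y^{C,i}$.}
Assume $F_i\ne\emptyset$ and let $r=\max_{s\in F_i}\rho_s<D_i/t$. For $s\in F_i$, the ratio $\dist(p_s,C)/D_i$ is within $r/D_i<1$ of $1$. By \eqref{eq:b},
\[
\|y^{C,i}\|_*\lesssim(tr/D_i)\,W\le W .
\]
In particular, the vectors with $D_i\ge tr/\delta$ form a single set of diameter $\lesssim\delta W$.

Group the remaining pairs $(C,i)$ by $F_i$, by the integer $\lfloor D_i/(\delta r)\rfloor\le t/\delta^2\le m$, and by the class of $C$ in Lemma~\ref{lem:classes} for $Q=\{p_s:s\in F_i\}$ and the constant function $r$. Again there are $m^{O(k/\delta^2)}$ groups. Here $\diam Q\le2r$ and $\dist(p_s,C)\le(t/\delta+1)r<mr$. Within a group, the distances from $p_s$ therefore differ by at most $9\delta r$, and the values $D_i$ by at most $\delta r$. As both ratios below lie in $[0,2]$,
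\[
\Bigl|\frac{\dist(p_s,C)}{D_i}-\frac{\dist(p_s,C')}{D_i'}\Bigr|\le\frac{9\delta r+2\delta r}{D_i}\le\frac{11\delta}t ,
\]
and their $z$-th powers differ by $\lesssim\delta/t$. By \eqref{eq:b}, $\|y^{C,i}-y^{C',i}\|_*\lesssim\delta W$, so Lemma~\ref{lem:chain} applies once more. This proves \eqref{eq:rad}, and with it Theorem~\ref{thm:ub}. \qed

\section{Final Remarks}

The proof of Theorem~\ref{thm:unified} uses only that the reported cost is a function of the distances $(\dist(p,C))_{p\in S}$. That theorem therefore also holds with negative weights, an additive offset, or a nonlinear estimator. In the first part of Theorem~\ref{thm:lb}, our instance has dimension $O(\eps^{-2}+\log k)$, which can be far below $k\eps^z$.

For $\eps$ well below $k^{-1/(z+2)}$, the bounds of \cite{HHLX26,HLW26,PSS26} are stronger than Theorem~\ref{thm:lb}, and their additional machinery serves that purpose. We do not recover those bounds. It would be interesting to know whether they have an equally short proof.

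\end{document}
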